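\documentclass[prl,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Local-temperature scaling and trap-size logarithms\\ in the quasi-long-range order phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine rigorously how correlations depend on the trap size $l$ in the two-dimensional XY model with a space-dependent hopping parameter, without any spin-wave approximation. At every temperature below the Kosterlitz-Thouless transition, the two-point function factorizes, up to constants, into two local magnetizations. This establishes the conjectured local-temperature exponent of the magnetization, outside a countable set of local temperatures, and it disproves the single-exponent trap-size scaling Ansatz for the two-point function. For a confining profile with power $p$, the trap correlation length is $l(\ln l)^{-1/p+o(1)}$ at almost every temperature of the phase.
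\end{abstract}

\maketitle

Experiments on two-dimensional (2D) atomic gases are usually performed in a confining potential~\cite{exp}. A homogeneous 2D system with a U(1) symmetry has quasi-long-range order (QLRO) below the Kosterlitz-Thouless (KT) temperature $T_c$~\cite{KT}: its correlations decay as $r^{-\eta(T)}$. The correlation length is infinite throughout this phase, so even a very wide trap affects the long-distance behavior.

Trap-size scaling (TSS)~\cite{CV09} describes such effects through a length $\xi_t\sim l^\theta$, where $l$ is the trap size. Using scaling arguments and simulations of XY models, Crecchi and Vicari~\cite{CrV} proposed that $\theta=1$ in the QLRO phase, and that the connected two-point function behaves as
\begin{equation}
G(x,y)\approx l^{-\eta(T)}\,{\cal G}(x/l,y/l).
\label{ansatz}
\end{equation}
They also suggested that the magnetization at $x=lX$ scales as $l^{-\eta(T_X)/2}$, where $T_X$ is a local temperature. They left open the behavior of $G$ where $T_X>T_c$. Renormalization-group studies later found logarithmic corrections to TSS at $T_c$~\cite{PV,CNPV}, while $\xi_t\sim l$ was taken to hold without logarithms below $T_c$~\cite{CNPV}.

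The most detailed results below $T_c$ come from Gaussian theories with a space-dependent stiffness~\cite{BH,BD}, which neglect vortices. In particular, Boettcher and Holzmann~\cite{BH} found that in this approximation the exponent of $G$ is the average of two local exponents. Rigorous work has concentrated on homogeneous systems~\cite{FS,vEL,OAI,PW}.

In this paper we treat the trapped XY models of Ref.~\cite{CrV} without approximations, in the whole QLRO phase. We prove the local-temperature exponent of the magnetization, and the exponent of $G$ suggested by the Gaussian theory. We show that Eq.~(\ref{ansatz}) fails at every $T<T_c$, and that $\xi_t$ carries a logarithm. The main step is a crossing estimate that holds for arbitrary inhomogeneous couplings above the KT value.

We consider spins $\psi_v=e^{i\varphi_v}$ on the square $[-L,L]^2$, with $L/l$ fixed and Gibbs weight
\begin{equation}
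W(\varphi)=\exp\sum_e K_e\cos\nabla_e\varphi .
\end{equation}
Here $\nabla_e\varphi=\varphi_u-\varphi_v$ for the bond $e=uv$. The coupling is $K_e=1/T_X$, where $lX$ is the midpoint of $e$. For an even $p\ge2$, the two models are
\begin{eqnarray}
{\rm I:}&& T_X=T/(1+|X|^p),\quad \varphi=0\ \hbox{on the boundary},\nonumber\\
{\rm II:}&& T_X=T\,(1+|X|^p),\quad \hbox{open boundary}.\nonumber
\end{eqnarray}
We assume $T<T_c$. In model II the local temperature reaches $T_c$ at a radius $X_c$. We set $G(x,y)=\langle\bar\psi_x\psi_y\rangle-\langle\bar\psi_x\rangle\langle\psi_y\rangle$.

Let $g_\beta(r)$ be the two-point function of the infinite homogeneous model with coupling $\beta$, at distance $\lfloor r\rfloor$ along an axis. Homogeneous correlations decay exponentially for $\beta<\beta_c=1/T_c$, and no faster than $1/r$ for $\beta\ge\beta_c$~\cite{vEL}. For $\beta\ge\beta_c$ the limit $\eta=-\lim_{r\to\infty}\ln g_\beta(r)/\ln r$ exists~\cite{OAI}. We need this last fact only to rewrite our results as powers of $l$.

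Let $B_r(x)$ be the square of half-side $\lfloor r\rfloor$ centered at $x$, and $B_r=B_r(0)$. We define $\mu_x(r)$ as the magnetization at $x$ when $\varphi=0$ on the boundary of $B_r(x)$. In the homogeneous model we call it $m_\beta(r)$. Positive constants $c,C$ may change from line to line, but do not depend on $l$ or on the sites. We write $f\asymp f'$ for $cf'\le f\le Cf'$.

Fix a compact convex neighborhood ${\cal R}$ of the origin in the interior of the rescaled square. In model II we also require ${\cal R}\subset\{|X|<X_c\}$. Our results, valid for large $l$, are the following.

(A) For every $T<T_c$, every sufficiently small fixed $\epsilon>0$, and all $x\ne y$ in $l{\cal R}$, with $r=|x-y|$,
\begin{equation}
G(x,y)\asymp\mu_x(\epsilon r)\,\mu_y(\epsilon r).
\label{fact}
\end{equation}
In model I we also have $\langle\psi_x\rangle\asymp\mu_x(\epsilon l)$. Thus $G(x,y)\asymp\langle\psi_x\rangle\langle\psi_y\rangle$ when $r\asymp l$.

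(B) There is a set of \emph{regular} temperatures, of full Lebesgue measure in $(0,T_c)$, with the following property. Let $x,y$ be the sites nearest to $lX,lY$, where $X\neq Y$ lie in ${\cal R}$ and $T_X,T_Y$ are regular. Then
\begin{eqnarray}
\langle\psi_x\rangle&=&g_{1/T_X}(l)^{1/2}(\ln l)^{O(1)}\quad\hbox{(model I)},\label{polym}\\
G(x,y)&=&[g_{1/T_X}(l)\,g_{1/T_Y}(l)]^{1/2}(\ln l)^{O(1)}.\label{polyG}
\end{eqnarray}
If we only assume that $\eta$ is continuous at $T_X$ and $T_Y$, we have
\begin{eqnarray}
\langle\psi_x\rangle&=&l^{-\eta(T_X)/2+o(1)}\quad\hbox{(model I)},\label{expm}\\
G(x,y)&=&l^{-[\eta(T_X)+\eta(T_Y)]/2+o(1)}.\label{expG}
\end{eqnarray}
Since $\eta$ is monotonic, this assumption excludes at most countably many temperatures.

(C) For $x\in l{\cal R}$ and $r=|x|\ge3$, define $\Delta=\pm\ln[G(0,x)/g_{1/T}(r)]$, with the plus sign in model I and the minus sign in model II. Then
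\begin{eqnarray}
\Delta&\ge& c\,(r/l)^p\ln r-C,\label{Dlow}\\
\Delta&\le& C\,(r/l)^p\ln r\,(\ln\ln r)^2+C.\label{Dup}
\end{eqnarray}
The first bound holds for every $T<T_c$, and the second for regular $T$. At fixed $x/l\neq0$, Eq.~(\ref{Dlow}) contradicts Eq.~(\ref{ansatz}) by a power of $l$. In model I, the ratio $G(0,x)/\langle\psi_0\rangle^2$ also diverges at least as a power of $l$.

In model II, define the trap correlation length by $\xi_t^2=\chi_2/(4\chi_0)$, where $\chi_n=\sum_x|x|^nG(0,x)$. Then
\begin{equation}
\frac{c\,\ell}{(\ln\ln l)^{2/p}}\le\xi_t\le C\,\ell,\qquad \ell\equiv\frac{l}{(\ln l)^{1/p}} .
\label{xit}
\end{equation}
The upper bound holds for every $T<T_c$, and the lower bound for regular $T$~\cite{noteBH}.

(D) In model II, if $|x|\ge(X_c+\delta)l$ for a fixed $\delta>0$, then $G(0,x)\le Ce^{-cl}$.

We now turn to the proofs. All couplings lie in $[0,\beta_1]$ for a fixed $\beta_1$, and we call a region \emph{ordered} if its couplings are at least $\beta_c$. We use two classical inequalities.

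The first is Ginibre's~\cite{Gin}. For any integer combination $\Phi$ of the angles, $\langle\cos\Phi\rangle$ is nonnegative, and any two such cosines have nonnegative covariance. Hence $\langle\cos\Phi\rangle$ increases with each $K_e$, and when spins are fixed to $\varphi=0$.

For the second, let $Z(A)$ be the partition function with $\nabla_e\varphi$ replaced by $\nabla_e\varphi-A_e$. Then $\langle\cos(\nabla_e\varphi-A_e)\rangle_A\le\langle\cos\nabla_e\varphi\rangle_0$~\cite{MMP}. Equivalently, the ratio $z(A)=Z(A)/Z(0)$ decreases with each $K_e$.

We also use the Fortuin-Kasteleyn (FK) representation of the component $\cos\varphi$~\cite{Chayes,DHY}. Set $s_v=|\cos\varphi_v|$. Given $s$, the signs of $\cos\varphi$ and of $\sin\varphi$ form two independent Ising ferromagnets. Given $\varphi$, we open each bond $e=uv$ independently with probability $1-\exp(-2K_e\cos\varphi_u\cos\varphi_v)$, if this number is positive. Writing $\leftrightarrow$ for connection by open bonds, we have
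\begin{eqnarray}
\langle\cos\varphi_x\cos\varphi_y\rangle&=&E[s_xs_y{\bf 1}_{x\leftrightarrow y}],\label{ES2}\\
\langle\cos\varphi_x\rangle&=&E[s_x{\bf 1}_{x\leftrightarrow{\rm boundary}}].\label{ES1}
\end{eqnarray}
Equation (\ref{ES2}) holds if the boundary is open or fixed at the angle $\pi/2$. Equation (\ref{ES1}) holds if it is fixed at $0$.

We call a function increasing if it increases with $s$ and with the set of open bonds. For a set of sites $D$, let $P_D^\alpha$ be the measure on $D$ and its adjacent bonds when all neighboring spins are fixed at the angle $\alpha$. Two monotonicity properties are known~\cite{Chayes,DHY,noteFKG}. Increasing functions are positively correlated (the FKG inequality). Moreover, in any of our systems, the law in $D$ given $s$ and the bonds elsewhere lies stochastically between $P_D^{\pi/2}$ and $P_D^{0}$.

These two extreme boundary conditions differ by a rotation, so they can be compared by a spin wave, in the manner of Pfister~\cite{Pfister,noteDHY}. For any function $h$ on the sites, put ${\cal E}=\sum_eK_e(\nabla_eh)^2$. Since $\cos a\,(1-\cos b)\le b^2/2$,
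\begin{equation}
W(\varphi)\le e^{\alpha^2{\cal E}/2}\,[W(\varphi+\alpha h)W(\varphi-\alpha h)]^{1/2}.
\label{wave}
\end{equation}
Let $F\ge0$ depend on $s$ and the bonds within $S\subset D$. Take $h=0$ on $S$, $h=1$ outside $D$, and $\alpha=\pi/2$. The average of $F$ given $\varphi$ is unchanged by the shifts $\pm\alpha h$, and by the reflections $\varphi\to-\varphi$ and $\varphi\to\pi-\varphi$. All constant boundary conditions have the same partition function. We multiply Eq.~(\ref{wave}) by that average, integrate with boundary angle $0$ or $\pi/2$, and apply the Schwarz inequality. This gives
\begin{equation}
e^{-\pi^2{\cal E}/8}E_D^{\pi/2}F\le E_D^0F\le e^{\pi^2{\cal E}/8}E_D^{\pi/2}F .
\label{mix}
\end{equation}
Thus, if ${\cal E}$ is bounded, the average of a monotonic $F\ge0$ is independent of everything outside $D$, up to a constant factor. A bounded ${\cal E}$ is available when the distance from $S$ to the complement of $D$ is at least a fixed fraction of the diameter of $S$. It is also available for the annuli $S=(2r,R/2)$ and $D=(r,R)$. Here and below, $(r,R)$ denotes a square annulus with these radii.

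Let $b(r,R)$ be the probability of an open path across $(r,R)$ when both boundaries are fixed at $0$. The FK expansion gives $1-b=Z_\pi/Z_0$, where $Z_\alpha$ has the inner boundary rotated by $\alpha$. Hence $b$ increases with the couplings. Equation (\ref{wave}), with $\alpha=\pi$ and a logarithmic $h$, yields for $R\ge2r$
\begin{equation}
b(r,R)\le C/\ln(R/r).
\label{nocross}
\end{equation}

We next show that open circuits are likely in ordered regions. We begin with the homogeneous model at $\beta_c$. Let $P$ be the decreasing limit of $P_D^0$ as $D\uparrow\mathbb{Z}^2$. It has all the lattice symmetries and satisfies the FKG inequality.

The $P$-probability of crossing $(n,2n)$ is bounded below uniformly in $n$. Suppose instead that it is very small for some $n$. By Eq.~(\ref{mix}), it stays small under any conditioning outside $B_{3n}$. A path reaching distance $kn$ crosses at least $ck$ translates of this annulus, centered on $n\mathbb{Z}^2$, whose squares $B_{3n}$ are disjoint. There are at most $C^k$ choices for these translates. Equation (\ref{ES2}) then gives exponential decay at $\beta_c$, a contradiction.

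It follows that $n\times4n$ rectangles are crossed in the short direction with probability at least $c$. A theorem of K\"ohler-Schindler and Tassion~\cite{KST} then gives a uniform lower bound for crossings in the long direction, at any fixed aspect ratio. By the FKG inequality, $(2n,3n)$ contains an open circuit around the origin with probability at least $c$. By Eq.~(\ref{mix}), this remains true in the annulus $B_{4n}\setminus B_n$ with open boundaries.

Now twist this annulus by an angle $t$ across a radial cut, and call the resulting ratio $z(t)$. At $t=\pi$ both Ising models become antiperiodic. Therefore $z(\pi)$ is at most the probability that no open circuit surrounds the hole, and $z(\pi)\le1-c$. The function $z(t)$ has nonnegative Fourier coefficients, so $1-z(\pi)\le j^2[1-z(\pi/j)]$ for every integer $j\ge1$.

Unlike crossing probabilities, $z$ is known to be monotonic in the couplings. Consider any ordered annulus $\Omega=B_{Nr}\setminus B_r$ with open boundaries, where $N=4^k$ and $r\ge2$. Lowering its couplings to $\beta_c$ and cutting it into $k$ annuli, we obtain
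\begin{equation}
z(t)\le(1-ct^2)^k,\qquad t=\pi/j .
\label{stiff}
\end{equation}

To recover circuits from Eq.~(\ref{stiff}), we use the loop expansion~\cite{loops}. We expand $W$ in powers of the couplings. Each spin integral is then a sum, with equal positive weights, over pairings of the incident links. The paired links form loops $\gamma$, each contributing $2\cos A(\gamma)$, where $A(\gamma)$ is the sum of $A$ along $\gamma$. Hence, for a random family of loops whose law does not depend on $A$,
\begin{equation}
z(A)=E\prod_\gamma\cos A(\gamma).
\label{loop}
\end{equation}
The proof of Eq.~(\ref{wave}) also gives $z(tA)\ge\exp(-t^2\sum_eK_eA_e^2/2)$. Letting $t\to0$ and using Fatou's lemma, we find
\begin{equation}
E\sum_\gamma A(\gamma)^2\le\sum_eK_eA_e^2 .
\label{var}
\end{equation}
At $A=0$, the factor 2 assigns each loop to one of the two spin components with probability $1/2$. Given $s$, the links assigned to $\cos\varphi$ form a sourceless Ising random current. Such a current can be coupled with the FK bonds so that it uses only open bonds~\cite{LW}. Thus, if a loop of a given kind exists with probability $q$, an open loop of that kind exists with probability at least $q/2$.

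Let $2\pi w_e$ be the increment of the polar angle along $e$. Then $w(\gamma)$ is the winding number of $\gamma$, and $A=tw$ is gauge equivalent to the twist $t$. We call a loop in $\Omega$ inner if it meets $B_{2r}$, outer if it reaches radius $Nr/2$, and middle otherwise. Let $q$ be the probability that some middle loop has $w(\gamma)\neq0$.

Take $4\le R<\sqrt N$. By Eq.~(\ref{nocross}), except with probability $C/\ln R$, all inner loops stay within radius $Rr$ and all outer loops stay beyond radius $Nr/R$. We apply Eq.~(\ref{var}) to the restrictions of $w$ to these two zones. It shows that $\sum w(\gamma)^2$, summed over the loops confined to them, has mean at most $C\ln R$. Since $\prod_i\cos x_i\ge\max(-1,1-\sum_ix_i^2/2)$, Eq.~(\ref{loop}) gives
\begin{equation}
z(t)\ge1-2q-C/\ln R-Ct^2\ln R .
\end{equation}
We choose first $R$ and then $t=\pi/j$ so that each of the last two terms is at most $1/8$. We then choose $N$ so that Eq.~(\ref{stiff}) gives $z(t)\le1/4$. It follows that $q\ge1/4$. By Eq.~(\ref{mix}), in any system containing the ordered annulus $\Omega$, an open circuit in $\Omega$ surrounds $B_r$ with probability at least $c$. Here $N$ and $c$ depend only on $\beta_1$.

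Place such circuits around points spaced by $r$ along a segment. The interiors of consecutive circuits overlap, and two circuits with overlapping interiors either meet or are nested. The outermost circuits therefore form a connected set, which follows the segment to within a distance $CNr$. We take $r$ to be a small fraction of the width of a rectangle and use the FKG inequality. This proves the \emph{crossing estimate}: a rectangle of fixed aspect ratio, with an ordered neighborhood of comparable width, is crossed lengthwise with probability at least $c$, under any conditioning outside that neighborhood. For rectangles of bounded size the estimate is immediate.

We can now prove (A). Define $a_x(r)=s_x{\bf 1}_{x\leftrightarrow\partial B_r(x)}$. In any system containing $B_{2r}(x)$, Eqs.~(\ref{ES1}) and (\ref{mix}) and the comparison of boundary conditions give
\begin{equation}
c\,\mu_x(2r)\le E\,a_x(r)\le\mu_x(r).
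\label{arm}
\end{equation}
Suppose that $B_{8r}(x)$ is ordered. An open circuit in $(r/2,r)$ around $x$, together with an open crossing of $(r/2,4r)$, extends any connection from $x$ to radius $r$ out to radius $4r$. The FKG inequality gives $Ea_x(4r)\ge cEa_x(r)$, and therefore
\begin{equation}
c\,\mu_x(2r)\le\mu_x(4r)\le\mu_x(2r).
\label{doubling}
\end{equation}

Put $\rho=\epsilon|x-y|$. Take open circuits in the annuli $(\rho/2,\rho)$ around $x$ and $y$, and an open path joining $B_{\rho/2}(x)$ to $B_{\rho/2}(y)$. These can be built from a bounded number of rectangle crossings in the ordered region. Hence, for any of our boundary conditions,
\begin{equation}
E[s_xs_y{\bf 1}_{x\leftrightarrow y}]\ge c\,Ea_x(\rho)\,Ea_y(\rho)\ge c\,\mu_x(\rho)\mu_y(\rho).
\end{equation}
For bounded $|x-y|$ this bound is immediate. In model II the left side is $G/2$. In model I, Ginibre's inequality gives $G\ge\langle\sin\varphi_x\sin\varphi_y\rangle$, which equals the left side with boundary angle $\pi/2$. Conversely, fixing $\varphi=0$ on $\partial B_\rho(x)$ and $\partial B_\rho(y)$ gives $G\le\mu_x(\rho)\mu_y(\rho)$. This proves Eq.~(\ref{fact}). The upper bound holds whenever the two squares are disjoint, whether or not they are ordered.

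In model I, Ginibre's inequality also gives $\langle\psi_x\rangle\le\mu_x(\epsilon l)$. For the lower bound we enlarge the system to $B_{2L}$, which can only decrease $E[s_x{\bf 1}_{x\leftrightarrow\partial B_L}]$. In the enlarged system, a circuit and a crossing extend the connection in $a_x(\epsilon l)$ beyond $\partial B_L$ at constant cost. This completes (A).

For the homogeneous model, the same arguments give, uniformly in $\beta\in[\beta_c,\beta_1]$ and for $R\ge2r$,
\begin{equation}
g_\beta(r)\asymp m_\beta(r)^2,\qquad m_\beta(R)\asymp m_\beta(r)\,b_\beta(r,R).
\label{hom}
\end{equation}
In the second relation, the upper bound follows by conditioning outside $B_r$. For the lower bound with $R\ge16r$, join $a_0(4r)$ to a crossing of $(2r,R/2)$ by a circuit in $(2r,4r)$. The crossing has probability at least $c\,b_\beta(r,R)$ by Eq.~(\ref{mix}), and Eqs.~(\ref{arm}) and (\ref{doubling}) complete the bound. For $R<16r$, Eq.~(\ref{doubling}) suffices.

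To pass from (A) to (B) and (C), we must bound the dependence of $m_\beta$ on $\beta$ in both directions. We first show that
\begin{equation}
m_{\beta'}(r)\ge r^{\,c(\beta'-\beta)}m_\beta(r),\qquad 0<\beta\le\beta'\le\beta_1 .
\label{strict}
\end{equation}
We use an inequality of Dunlop-Newman type~\cite{DN}. For integer combinations $\Phi,\Phi'$ of the angles,
\begin{equation}
\langle\cos(\Phi+\Phi')\rangle\langle\cos(\Phi-\Phi')\rangle\ge\langle\cos\Phi\rangle^2\langle\cos\Phi'\rangle^2 .
\label{DNeq}
\end{equation}
To see this, write two independent copies of the angles as $\zeta\pm\zeta'$. Their joint weight $\exp(2\sum_eK_e\cos\nabla_e\zeta\cos\nabla_e\zeta')$ is a positive semidefinite kernel in $\zeta,\zeta'$. Equation (\ref{DNeq}) is its Schwarz inequality for the functions $e^{i(\Phi+\Phi')}$ and $e^{i(\Phi'-\Phi)}$.

In $B_r$ with boundary angle $0$, put $m=m_\beta(r)$ and
\begin{eqnarray}
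&&f_\pm=\langle\cos(\varphi_0\pm\nabla_e\varphi)\rangle/m,\qquad f=\langle\cos\nabla_e\varphi\rangle,\nonumber\\
&&j_e=(f_--f_+)/2=\langle\sin\varphi_0\sin\nabla_e\varphi\rangle/m .\nonumber
\end{eqnarray}
Equation (\ref{DNeq}) says that $f_+f_-\ge f^2$. Since $0\le f\le1$,
\begin{eqnarray}
\frac{\partial\ln m}{\partial K_e}&=&\frac{f_++f_-}{2}-f\nonumber\\
&\ge&\sqrt{f^2+j_e^2}-f\ \ge\ \sqrt{1+j_e^2}-1 .
\label{deriv}
\end{eqnarray}
Rotating all spins in $B_k$, for $0\le k<\lfloor r\rfloor$, gives the Ward identity
\begin{equation}
\beta\sum_{e\ {\rm leaving}\ B_k}j_e=1 .
\label{ward}
\end{equation}
The sum has $8k+4$ terms. By convexity, these bonds contribute at least $c/(k+1)$ to the sum of Eq.~(\ref{deriv}) over $e$. Summing over $k$ gives $\partial_\beta\ln m\ge c\ln r$, which proves Eq.~(\ref{strict}).

In the other direction, we show that for almost every $\beta\in(\beta_c,\beta_1)$, all $\beta'\in[\beta_c,\beta_1]$ and all $r\ge3$,
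\begin{equation}
\Big|\ln\frac{m_{\beta'}(r)}{m_\beta(r)}\Big|\le C+C\,|\beta'-\beta|\ln r\,(\ln\ln r)^2 ,
\label{lip}
\end{equation}
where $C$ depends on $\beta$. We call $T=1/\beta$ regular if this holds for every integer $\beta_1>\beta$.

Let $R_n=\exp(2^n)$ and $F_n(\beta)=2^{-n}\ln m_\beta(R_n)$. Each $F_n$ is increasing, and takes values in $[-C,0]$ by Eq.~(\ref{doubling}). Consider the set of $\beta$ such that $|F_n(\beta')-F_n(\beta)|>n^2|\beta'-\beta|$ for some $\beta'$. By the Hardy-Littlewood maximal inequality, it has measure at most $C/n^2$. By the Borel-Cantelli lemma, almost every $\beta$ belongs to only finitely many of these sets. This proves Eq.~(\ref{lip}) for $r=R_n$.

Since $b_\beta$ increases with $\beta$, Eqs.~(\ref{doubling}) and (\ref{hom}) show that the left side of Eq.~(\ref{lip}) at $r\le R_n$ exceeds its value at $R_n$ by at most a constant. Choosing $n$ with $R_{n-1}<r\le R_n$ extends the bound to all $r$.

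We now prove (B). Take $\rho=l/(\ln l)^2$. The couplings in $B_\rho(x)$ differ from $1/T_X$ by $O((\ln l)^{-2})$. Ginibre's inequality and Eq.~(\ref{lip}) give $\mu_x(\rho)\asymp m_{1/T_X}(\rho)$. Passing from $\rho$ to $\epsilon l$ takes $O(\ln\ln l)$ doublings, each costing a bounded factor. Together with (A) and Eq.~(\ref{hom}), this proves Eqs.~(\ref{polym}) and (\ref{polyG}). For Eqs.~(\ref{expm}) and (\ref{expG}), we bound $\mu_x(\epsilon l)$ between the homogeneous magnetizations at couplings $1/T_X\pm C\epsilon$. We then let $l\to\infty$, followed by $\epsilon\to0$.

For (C), put $\beta=1/T$. All couplings are at least $\beta$ in model I, and at most $\beta$ in model II. In $B_{\epsilon r}(x)$ they differ from $\beta$ by at least $c(r/l)^p$. In that square and in $B_{\epsilon r}$ they differ from $\beta$ by at most $C(r/l)^p$. We insert Eq.~(\ref{strict}) or Eq.~(\ref{lip}) into Eq.~(\ref{fact}) and use Eq.~(\ref{hom}). This gives Eq.~(\ref{Dlow}) or Eq.~(\ref{Dup}), respectively.

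In model I, at fixed $x/l\ne0$, (A) gives $G(0,x)/\langle\psi_0\rangle^2\asymp\mu_x(\epsilon l)/\mu_0(\epsilon l)$. For small $\epsilon$, all couplings in $B_{\epsilon l}(x)$ exceed all those in $B_{\epsilon l}$ by a fixed amount. The ratio therefore diverges at least as a power of $l$, by Eq.~(\ref{strict}).

We next bound $\xi_t$ from above in model II. The couplings in $B_{4\ell}$ are at least $\beta_-=\beta-C/\ln l$. Summing Eq.~(\ref{fact}) over $\ell\le|x|\le2\ell$ gives
\begin{equation}
\chi_0\ge c\,\ell^2\mu_0(\ell)\,m_{\beta_-}(\ell).
\end{equation}
Let $M$ be a large constant and $|x|>M\ell$. The couplings in $B_\ell(x)$ are then at most $\beta_--c(|x|/l)^p$, where bonds outside the system have coupling zero. Ginibre's inequality and Eq.~(\ref{strict}) give
\begin{equation}
G(0,x)\le\mu_0(\ell)\,m_{\beta_-}(\ell)\,e^{-c(|x|/\ell)^p}.
\end{equation}
These sites contribute at most $C\ell^2\chi_0$ to $\chi_2$, and the remaining ones at most $M^2\ell^2\chi_0$. Hence $\xi_t\le C\ell$.

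For the lower bound, we must check that short distances do not dominate $\chi_0$. Consider the infinite homogeneous model with $\beta\ge\beta_c$. By the crossing estimate and Eq.~(\ref{nocross}), with probability at least $c$ some open cluster surrounds $B_{4R}$ and lies within $B_{CR}$. Its outer boundary is a dual circuit that crosses only closed bonds. The rightmost point of the cluster on the horizontal axis is adjacent to this circuit. Hence one of $CR/r$ squares of half-side $r$ along that axis is joined to distance $R$ both by an open path and by a dual path.

Open circuits block dual paths. Applying the crossing estimate in successive annuli, the dual path has probability at most $C(r/R)^\sigma$ for some $\sigma\in(0,1)$. By the FKG inequality, the two paths together have probability at most $Cb_\beta(r,R)(r/R)^\sigma$. A union bound then gives $b_\beta(r,R)\ge c(r/R)^{1-\sigma}$, and Eq.~(\ref{hom}) implies
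\begin{equation}
\sum_{|x|\le R}g_\beta(|x|)\le CR^2g_\beta(R).
\label{sum}
\end{equation}
Now let $T$ be regular and $R=\ell/(\ln\ln l)^{2/p}$. By Eqs.~(\ref{Dlow}) and (\ref{Dup}), $G(0,x)\asymp g_\beta(|x|)$ for $|x|\le R$. By Eq.~(\ref{sum}), the sites with $|x|>R/2$ then carry a fixed fraction of $\chi_0$. Thus $\xi_t\ge cR$, which completes (C).

Finally, we prove (D). Let $\beta'<\beta_c$. In $B_r$ with boundary angle $0$, Eq.~(\ref{ES2}) and the comparison of boundary conditions bound $\langle\sin\varphi_0\sin\varphi_u\rangle$ by half the infinite-volume two-point function. The latter decays exponentially. The identity (\ref{ward}) on the outermost layer then gives $m_{\beta'}(r)\le Ce^{-cr}$. If $|x|\ge(X_c+\delta)l$ and $\epsilon$ is small, all couplings in $B_{\epsilon l}(x)$ lie below a fixed $\beta'<\beta_c$. Hence $G(0,x)\le m_{\beta'}(\epsilon l)\le Ce^{-cl}$.

In conclusion, each point of a trapped XY system in the QLRO phase carries the scaling dimension of its own local temperature. In model I, the quantity that stays of order one at distances of order $l$ is $G(x,y)/(\langle\psi_x\rangle\langle\psi_y\rangle)$. In model II, the value $\theta=1$ survives as the leading power of $\xi_t$, with the logarithm of Eq.~(\ref{xit}). The failure of Eq.~(\ref{ansatz}) is slow, which may explain the data collapse reported in Ref.~\cite{CrV}. For example, take model II at $T=0.5$ and a point with $T_X=0.8$. With the estimates of $\eta$ in that paper, Eq.~(\ref{expG}) corresponds to a drift of about 3\% for each doubling of $l$.

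We have not proved that the normalized correlations converge to limiting functions, nor that every temperature is regular. Extending the results to quantum gases relies on universality, which we have not addressed.

\begin{thebibliography}{99}
\bibitem{noteBH} For $p=2$, the scale $\ell$ can be read off from the spin-wave formula for the central correlation function in Ref.~\cite{BH}. At $T_c$, Ref.~\cite{PV} predicts a different logarithm, $\xi_t\sim l/\ln l$ for a harmonic trap.
\bibitem{noteFKG} The density of $s$ is a product of two Ising partition functions, with couplings $K_es_us_v$ and $K_e[(1-s_u^2)(1-s_v^2)]^{1/2}$. By Griffiths' inequalities it satisfies the FKG lattice condition. It is multiplied by an increasing function of $s$ when the boundary condition of the first model is strengthened, or that of the second is weakened. Given $s$, the bonds follow an FK-Ising measure that increases with $s$.
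\bibitem{noteDHY} Spin waves, loops and FK crossings of XY models are also combined in Ref.~\cite{DHY}, there to prove exponential decay in the Heisenberg model.
\end{thebibliography}

\end{document}
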